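# A product formula for intersections of random flats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dare, Kiderlen and Thäle computed the law of the intersection of a uniform linear subspace with one affine flat that has a rotation invariant density. We compute the law of the intersection of any number of independent affine flats in $\mathbb R^n$ of total codimension at most $n$. No flat has to contain the origin or have a density. One flat may have an arbitrary law, and the others are rotation invariant. The result extends to flats invariant only under rotations about an axis, to complex and quaternionic flats, and to hyperbolic and projective spaces.

## 1. Known results

We use the notation of [5, 11]. The spaces $G(n,q)$ and $A(n,d)$ of linear and affine subspaces carry the invariant measures $\nu_q$ and $\mu_d$. The space $A(F,d)$ of $d$-flats containing, or contained in, a flat $F$ carries the invariant measure $\mu_d^F$. Put $\omega_k=2\pi^{k/2}/\Gamma(k/2)$. We write $\|E\|$ for the distance from the origin $o$ to $E$. For every real $c$, the symbol $x_+^c$ means $x^c$ if $x>0$, and $0$ otherwise.

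Let $0\le\gamma<q<n$ and $d=n-q+\gamma$. The main theorem of Dare, Kiderlen and Thäle [5, Thm. 4.1] states that, for measurable $f,H\ge0$,

$$
\begin{aligned}
&\iint f(E\cap L)\,H(\|E\|)\,\mu_d(dE)\,\nu_q(dL)\\
&\quad=\frac{\omega_{\gamma+1}\omega_{q-\gamma}\omega_{n-q}}{\omega_{d+1}\omega_{n-\gamma}}
\int \frac{f(F)}{\|F\|^{n-q}}\int_0^1H(z\|F\|)\,z^q(1-z^2)^{\frac{n-q}2-1}dz\;\mu_\gamma(dF).
\end{aligned}\tag{1}
$$

They also treat a flat $E$ at a fixed distance from $o$; for $\gamma=0$ see also [1, Lemma 3.1]. Their version for several affine flats [5, Cor. 4.4] allows only a weight depending on the intersection of those flats, so the individual laws cannot be prescribed. Sönmez, Spanos and Thäle [12] transferred (1) to hyperbolic space and found a high-dimensional phase transition for the probability that $E$ meets $L$. There too, $L$ passes through $o$.

When several flats miss $o$, the best results I know are the following.

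* The affine Blaschke–Petkantschin formula [11, Thm. 7.2.8] gives the density as an unevaluated integral over a product of Grassmannians. This is the form recorded in [5] for two flats hitting a ball. Two lines in $\mathbb R^2$ and two planes in $\mathbb R^3$ go back to Crofton and Blaschke. Baci, Bonnet and Thäle [1] give asymptotics for hyperplanes hitting a ball.
* Bortolotto and Souza [2] treat two i.i.d. rotation invariant lines in the plane.
* By polarity, intersections of hyperplanes correspond to affine hulls of points. Thus Miles [9] covers hyperplanes tangent to a sphere. Zhao, Tong and Huang [14], extending Carnal [4], cover $n$ i.i.d. rotation invariant hyperplanes in $\mathbb R^n$. Their proof also contains the cases of $2$ and $n-1$ i.i.d. hyperplanes of identity (2) below.

## 2. New results

### Euclidean space

Let $m\ge2$, and let $E_i\in A(n,d_i)$, $1\le i\le m$, be independent random flats with

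$$k_i=n-d_i\ge1,\qquad \gamma=n-\sum_i k_i\ge0.$$

Put $F=\bigcap_i E_i$, $h_i=\|E_i\|$ and $R=\|F\|$. For $t>0$ define

$$W_i(t)=\mathbb E\Big(1-\frac{h_i^2}t\Big)_+^{(d_i-1)/2},\qquad W(t)=\prod_{i=1}^mW_i(t).$$

Each $W_i$ is a Williamson transform [13] of the law of $h_i$. Set $a=(\gamma+1)/2$ and $j=\lceil a\rceil$. Let
$$\mathcal I^bf(t)=\frac1{\Gamma(b)}\int_0^t(t-u)^{b-1}f(u)\,du,\qquad \mathcal I^0f=f.$$

**Theorem 1.** *Let $E_2,\dots,E_m$ have rotation invariant laws, and let the law of $E_1$ be arbitrary.*

*(a) Almost surely $F$ is a $\gamma$-flat, and for every $t>0$,*
$$\mathbb E\Big(1-\frac{R^2}t\Big)_+^{(\gamma-1)/2}=\prod_{i=1}^m\mathbb E\Big(1-\frac{h_i^2}t\Big)_+^{(d_i-1)/2}.\tag{2}$$

*(b) The law of $R^2$ has mass $\prod_i\mathbb P(h_i=0)$ at $0$ and a density $g$ on $(0,\infty)$. For every $t>0$,*
$$\mathbb P(R^2\le t)=\frac1{\Gamma(a)}\,\frac{d^{j-1}}{dt^{j-1}}\,\mathcal I^{j-a}\big[u^{a-1}W(u)\big](t).\tag{3}$$

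*(c) Given $E_1$ and $R$, the flat $F$ is uniform among the $\gamma$-flats in $E_1$ at distance $R$ from $o$. If $E_1$ is rotation invariant, then so is $F$, and on the flats missing $o$ its $\mu_\gamma$-density is*
$$\frac{2}{\omega_{n-\gamma}}\,\|F\|^{2-n+\gamma}g(\|F\|^2).$$

*(d) Let $g_h$ be the density $g$ for $h_1\equiv h$. Put $\ell=d_1-\gamma$ and*
$$Q(h,r)=\frac2{\omega_\ell}(r^2-h^2)_+^{1-\ell/2}g_h(r^2).$$
*Then, for every measurable $\phi\ge0$,*
$$
\begin{aligned}
&\int_{A(n,d_1)}\mathbb E\,\phi(E,E\cap E_2\cap\dots\cap E_m)\,\mu_{d_1}(dE)\\
&\qquad=\int_{A(n,\gamma)}\int_{A(F,d_1)}\phi(E,F)\,Q(\|E\|,\|F\|)\,\mu^F_{d_1}(dE)\,\mu_\gamma(dF).
\end{aligned}\tag{4}
$$

For example, (3) reads
$$
\mathbb P(R^2\le t)=
\begin{cases}
\frac2\pi\int_0^{\pi/2}W(t\sin^2\theta)\,d\theta,&\gamma=0,\\
W(t),&\gamma=1,\\
(tW(t))',&\gamma=3.
\end{cases}
$$
One cannot allow two flats without invariance, since the distances of two deterministic flats do not determine that of their intersection.

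**Corollary 2 (closed forms).**

*(i) Suppose $h_i=h>0$ for $i$ in a nonempty set $J$, and $h_i=0$ otherwise. Then $h^2/R^2$ has the law $\mathrm{Beta}(a,b)$, where $2b=1-\gamma+\sum_{i\in J}(d_i-1)$.*

*(ii) Let $m=2$, with deterministic distances $h_1>h_2\ge0$. Put $\varrho=h_2^2/h_1^2$, $b=k_2/2$ and $c=(d_2-1)/2$. Then $h_1^2/R^2$ has the density*
$$\frac{y^{a-1}(1-y)^{b-1}}{B(a,b)}\,(1-\varrho)^c\,{}_2F_1\Big(-c,\,a+b;\,b;\,-\frac{\varrho(1-y)}{1-\varrho}\Big),\qquad 0<y<1.\tag{5}$$

*(iii) If $E_i$ is uniform among the flats hitting the unit ball, its factor in (3) is an incomplete beta function:*
$$W_i(t)=\tfrac{k_i}2\,t^{k_i/2}\,B\big(\min(1,1/t);\tfrac{k_i}2,\tfrac{d_i+1}2\big).$$

*(iv) If $m=2$ and $E_2$ is a uniform linear subspace, then*
$$Q(h,r)=\frac{\omega_{\gamma+1}}{\omega_{d_1+1}}\,\frac{h^{\gamma+1}}{r^{d_1+1}},\qquad r>h>0.$$
*In this case, (4) with $\phi(E,F)=H(\|E\|)f(F)$ is formula (1).*

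**Corollary 3 (moments and high dimensions).** *Put $\sigma^2=\sum_i(d_i-1)h_i^2$.*

*(i) Conditionally on $h_1,\dots,h_m$,*
$$\mathbb ER^2=\frac{\sigma^2}{\gamma-1}\quad(\gamma\ge2),\qquad
\mathbb ER^4=\frac{\sigma^4-2\sum_i(d_i-1)h_i^4}{(\gamma-1)(\gamma-3)}\quad(\gamma\ge4).$$

*(ii) Fix $\gamma$. Suppose that each $E_i$ either has $d_i\ge D$ or almost surely contains $o$. Then, with an independent chi-square variable $\chi^2_{\gamma+1}$,*
$$\sup_{t>0}\big|\mathbb P(R^2<t)-\mathbb P(\sigma^2<t\chi^2_{\gamma+1})\big|\le\varepsilon_\gamma(D),$$
*where $\varepsilon_\gamma(D)\to0$ as $D\to\infty$. The bound is uniform in $n$, $m$ and the laws of the flats.*

### Axial symmetry and other fields

Theorem 1 follows from a statement that needs less symmetry of all the flats.

Let $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H\}$ and $\beta=\dim_{\mathbb R}\mathbb F$. Scalars act on the right. Let $p\ge1$. The unitary group $G$ of $\mathbb F^n$ acts on the first factor of $\mathbb F^n\times\mathbb F^{p-1}$ and fixes the *axis* $\mathbb F^{p-1}$.

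Call a flat of codimension $k\le n$ *regular* if it projects onto the axis. Generic flats of this codimension are regular, and for $p=1$ all are. Regular flats are exactly those of the form
$$E=\{(x,y):U^*x=C\hat y\},\qquad \hat y=\binom1y,\tag{6}$$
where $U\in\mathbb F^{n\times k}$, $U^*U=I$ and $C\in\mathbb F^{k\times p}$.

Put $T(E)=C^*C$. The slice of $E$ over $y$ has squared distance $\hat y^*T(E)\hat y$ from the axis, so $T(E)$ depends only on $E$. For $p=1$ we have $T(E)=\|E\|^2$.

For a Hermitian matrix $A$, let $|A|$ be the product of its eigenvalues. Let $|A|_+^c=|A|^c$ if $A$ is positive definite (written $A>0$), and $|A|_+^c=0$ otherwise. For $S>0$ put
$$\alpha(d)=\frac{\beta(d+1)}2-1,\qquad
\varphi_d(T,S)=\big|I-S^{-1/2}TS^{-1/2}\big|_+^{\alpha(d)}=\frac{|S-T|_+^{\alpha(d)}}{|S|^{\alpha(d)}}.$$

**Theorem 4.** *Let $E_1,\dots,E_m$, $m\ge2$, be independent random regular flats of codimensions $k_i\ge1$, with $K=\sum k_i\le n$. Assume that $E_2,\dots,E_m$ have $G$-invariant laws. Put $d_i=n-k_i$ and $\gamma=n-K$. Then $F=\bigcap E_i$ is almost surely regular of codimension $K$. Write $T=T(F)$ and $T_i=T(E_i)$.*

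*(a) Let $\nabla=|U^*U|^{\beta/2}$ be the subspace determinant of the slices, where $U=(U_1,\dots,U_m)$ collects the frames in (6). For all $\lambda\ge0$ and $S>0$,*
$$\mathbb E\big[\nabla^\lambda\varphi_{\gamma+\lambda}(T,S)\big]=\mathbb E[\nabla^\lambda]\prod_{i=1}^m\mathbb E\,\varphi_{d_i+\lambda}(T_i,S).\tag{7}$$

*(b) For $\Lambda>0$, let $S_\Lambda$ be an independent Wishart matrix with density proportional to $|S|_+^{\alpha(\gamma)}e^{-\operatorname{Re}\operatorname{tr}\Lambda S}$. The law of $T$ is determined by*
$$\mathbb E\,e^{-\operatorname{Re}\operatorname{tr}\Lambda T}=\mathbb E\prod_{i=1}^m\varphi_{d_i}(T_i,S_\Lambda).$$

*(c) Given $E_1$ and $T$, the flat $F$ is uniform among the regular flats of codimension $K$ that lie in $E_1$ and have matrix $T$. If $E_1$ is $G$-invariant, then given $T$ alone, $F$ is uniform among all regular flats of codimension $K$ with matrix $T$.*

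*(d) For $p=1$, Theorem 1(b) holds with $a=\beta(\gamma+1)/2$ and $W_i(t)=\mathbb E(1-h_i^2/t)_+^{\alpha(d_i)}$.*

Here and above, "uniform" refers to the invariant probability measure on an orbit of a compact group.

### Curved spaces

We use the Klein model, as in [12]. The hyperbolic space over $\mathbb F$ is the open unit ball of $\mathbb F^n$. Its $\mathbb F$-flats are the traces of affine flats, $G$ acts by isometries, and $|x|=\tanh\operatorname{dist}(o,x)$ [3, Ch. II.10]. In the affine chart of the projective space $\mathbb FP^n$ the same holds with $\tan$ in place of $\tanh$.

Hence Theorem 4 with $p=1$ gives the law of the intersection in these spaces. For flats at distances $\rho_i$ from $o$, take $h_i=\tanh\rho_i$ in the hyperbolic case. Take $h_i=\tan\rho_i$ in the projective case, assuming $\rho_i<\pi/2$.

**Corollary 5.** *Let $E_1,\dots,E_m$ be independent hyperbolic flats, with dimensions as in Theorem 1, all but one of them $G$-invariant. Let $P$ be the probability that they have a common point.*

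*(i) If $\mathbb F=\mathbb R$ and $\gamma=1$, then $P=\prod_i\mathbb E(\cosh\rho_i)^{1-d_i}$. If $\mathbb F=\mathbb C$ and $\gamma=0$, then $P=\prod_i\mathbb E(\cosh\rho_i)^{-2d_i}$.*

*Now let $\mathbb F=\mathbb R$ and $\sigma^2=\sum_i(d_i-1)\tanh^2\rho_i$.*

*(ii) Under the hypothesis of Corollary 3(ii), $|P-\mathbb P(\chi^2_{\gamma+1}>\sigma^2)|\le\varepsilon_\gamma(D)$.*

*(iii) Fix $\delta\in(0,1)$ and let $\gamma\to\infty$. Then $P\to1$ if $\sigma^2\le(1-\delta)\gamma$ almost surely, and $P\to0$ if $\sigma^2\ge(1+\delta)\gamma$ almost surely.*

For curvature $-\kappa$, replace $\rho_i$ by $\sqrt\kappa\,\rho_i$. Part (ii) then extends the phase transition of [12] to any number of flats and all distance laws. Part (iii) shows that the transition becomes sharp when $\gamma$ grows.

**What is new.** For $\gamma\ge1$, identity (2) can also be obtained by applying the classical Poincaré formula on the sphere [7] to the subspheres $E_i\cap\sqrt t\,S^{n-1}$. That argument does not apply when $\gamma=0$. To my knowledge, the laws (3)–(5), Theorem 4 and the limit theorems are new outside the special cases listed in Section 1.

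## 3. Proof of Theorem 4

We use the Wishart distribution ([10, Thm. 3.2.1] for $\mathbb R$, and [6, §3.2] for all three fields):

> Let $N\in\mathbb F^{n\times k}$, $k\le n$, have independent standard normal real coordinates. Then $N^*N$ has a density proportional to $|A|_+^{\alpha(n-k)}e^{-\operatorname{tr}A/2}$ on the Hermitian $k\times k$ matrices.

By $G$-invariance, $N(N^*N)^{-1/2}$ is a uniform orthonormal $k$-frame.

For $A>0$, the number $|A|^\beta$ is the determinant of $A$ as a real linear map. Hence $|BAB|=|B|^2|A|$ for $A,B>0$, also over $\mathbb H$.

### Three lemmas

**Lemma 6.** *Two regular flats of equal codimension lie in the same $G$-orbit if and only if they have the same matrix $T$.*

*Proof.* In (6), an element $\theta\in G$ replaces $(U,C)$ by $(\theta U,C)$, so it preserves $T$. Conversely, $C'^*C'=C^*C$ implies $C'=OC$ for a unitary $k\times k$ matrix $O$. Then $(U',C')$ and $(U'O,C)$ describe the same flat, and $G$ is transitive on $k$-frames. ∎

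**Lemma 7.** *If $M>0$ is a $k\times k$ matrix, $V\in\mathbb F^{k\times p}$ and $c\in\mathbb R$, then*
$$|M|^c\,|I-V^*M^{-1}V|_+^c=|M-VV^*|_+^c.$$

*Proof.* With $B=M^{-1/2}V$ we have $M-VV^*=M^{1/2}(I-BB^*)M^{1/2}$. The matrices $BB^*$ and $B^*B=V^*M^{-1}V$ have the same nonzero eigenvalues, with multiplicity. ∎

Let $A_i$ be Hermitian $k_i\times k_i$ matrices, and let $X=(X_{il})_{i<l}$ with $X_{il}\in\mathbb F^{k_i\times k_l}$. Write $M(A;X)$ for the Hermitian block matrix with diagonal blocks $A_i$ and upper blocks $X_{il}$. With $dX$ denoting Lebesgue measure, put
$$Z(\eta)=\int|M(I;X)|_+^{\alpha(\eta)}\,dX.$$
The next lemma is the block form of the classical derivation of the density of a sample correlation matrix [10, §5.1].

**Lemma 8.** *For $\eta\ge\gamma$ we have $0<Z(\eta)<\infty$ and*
$$\int|M(A;X)|_+^{\alpha(\eta)}\,dX=Z(\eta)\prod_{i=1}^m|A_i|_+^{\alpha(\eta+K-k_i)}.\tag{8}$$
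*If $U_i$ are independent uniform $k_i$-frames in $\mathbb F^n$, then $(U_i^*U_l)_{i<l}$ has the density $Z(\gamma)^{-1}|M(I;X)|_+^{\alpha(\gamma)}$.*

*Proof.* If some $A_i$ is not positive definite, both sides of (8) vanish. Otherwise substitute $X_{il}=A_i^{1/2}Y_{il}A_l^{1/2}$. Diagonalising the $A_i$ shows that the Jacobian is
$$\prod_{i<l}|A_i|^{\beta k_l/2}|A_l|^{\beta k_i/2}=\prod_i|A_i|^{\beta(K-k_i)/2}.$$
Moreover $M(A;X)=B\,M(I;Y)\,B$ with $B=\operatorname{diag}(A_i^{1/2})$. Since $\alpha(\eta)+\beta(K-k_i)/2=\alpha(\eta+K-k_i)$, this gives (8).

Now take a Gaussian $n\times K$ matrix $N=(N_1,\dots,N_m)$ and write $N^*N=M(A;X)$. The frames $U_i=N_iA_i^{-1/2}$ are independent and uniform, and $U_i^*U_l=Y_{il}$. Make the same substitution in the Wishart density, noting that $\operatorname{tr}N^*N=\sum\operatorname{tr}A_i$. The density of $(A,Y)$ is then a function of $A$ times $|M(I;Y)|_+^{\alpha(\gamma)}$. This proves the last assertion and shows that $Z(\gamma)<\infty$.

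Finally, if $M(I;X)>0$, then $|M(I;X)|\le1$, because its $K$ eigenvalues sum to $K$. So $0<Z(\eta)\le Z(\gamma)$. ∎

### Part (a)

Let $\theta_1,\dots,\theta_m$ be Haar distributed in $G$, independent of each other and of the flats. Applying $\theta_1$ to all the flats changes none of $T$, $T_i$, $\nabla$, nor the regularity or codimension of $F$. By invariance of $E_2,\dots,E_m$,
$$(\theta_1E_1,\theta_1E_2,\dots,\theta_1E_m)\overset{d}{=}(\theta_1E_1,\theta_2E_2,\dots,\theta_mE_m).$$
We work with the tuple on the right and condition on $E_1,\dots,E_m$. The flats then have the form (6), with deterministic $C_i$ and independent uniform frames $U_i$.

Stack the $C_i$ into a $K\times p$ matrix $C$, and put $M=U^*U$. By Lemma 8, $M>0$ almost surely. Thus
$$F=\{U^*x=C\hat y\}=\{(UM^{-1/2})^*x=M^{-1/2}C\hat y\}$$
is regular of codimension $K$, and $T=C^*M^{-1}C$.

Put $V=CS^{-1/2}$, $V_i=C_iS^{-1/2}$ and $\eta=\gamma+\lambda$. Note that $\alpha(\gamma)+\beta\lambda/2=\alpha(\eta)$. With $M=M(I;X)$, Lemmas 8 and 7 give
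$$
\begin{aligned}
\mathbb E\big[\nabla^\lambda\varphi_\eta(T,S)\big]
&=\frac1{Z(\gamma)}\int_{M>0}|M|^{\alpha(\eta)}\,|I-V^*M^{-1}V|_+^{\alpha(\eta)}\,dX\\
&=\frac1{Z(\gamma)}\int|M(I;X)-VV^*|_+^{\alpha(\eta)}\,dX.
\end{aligned}
$$
The restriction $M>0$ can be dropped because it follows from $M-VV^*>0$.

The matrix $M(I;X)-VV^*$ has diagonal blocks $I-V_iV_i^*$ and upper blocks $X_{il}-V_iV_l^*$. The terms $V_iV_l^*$, which couple different flats, are therefore removed by translating the variable $X$. By (8), and Lemma 7 with $M=I$, the last expression equals
$$\frac{Z(\eta)}{Z(\gamma)}\prod_i|I-V_iV_i^*|_+^{\alpha(d_i+\lambda)}=\frac{Z(\eta)}{Z(\gamma)}\prod_i\varphi_{d_i+\lambda}(T_i,S).$$
By Lemma 8, $Z(\eta)/Z(\gamma)=\mathbb E\nabla^\lambda$, whatever the $C_i$ are. Averaging over the independent $T_i$ proves (7).

### Part (b)

Put
$$c(\Lambda)=\int|S|_+^{\alpha(\gamma)}e^{-\operatorname{Re}\operatorname{tr}\Lambda S}\,dS.$$
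This is finite, since $\alpha(\gamma)$ is the Wishart exponent for a $(\gamma+p)\times p$ Gaussian matrix. For $T\ge0$, the condition $S-T>0$ implies $S>0$. Translating $S$ by $T$ therefore gives
$$\int_{S>0}\varphi_\gamma(T,S)\,|S|^{\alpha(\gamma)}e^{-\operatorname{Re}\operatorname{tr}\Lambda S}\,dS=c(\Lambda)\,e^{-\operatorname{Re}\operatorname{tr}\Lambda T}.$$
Take expectations and apply Tonelli's theorem and (7) with $\lambda=0$. The Laplace transform on the open cone $\Lambda>0$ determines the law of $T$.

We record the scalar version. For a finite signed measure $\tau$ on $[0,\infty)$ and $a,z>0$, Fubini's theorem gives
$$\int e^{-zu}\,\tau(du)=\frac{z^a}{\Gamma(a)}\int_0^\infty e^{-zt}t^{a-1}\int\Big(1-\frac ut\Big)_+^{a-1}\tau(du)\,dt.\tag{9}$$
So the inner integral, as a function of $t$, determines $\tau$.

### Part (c)

Condition on $E_1$, and write
$$E_1=\{(U_1C_1\hat y+w,\;y):w\in\ker U_1^*,\ y\in\mathbb F^{p-1}\}.$$
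Let $G_1\subset G$ be the subgroup fixing the columns of $U_1$. It preserves $E_1$ and the joint law of the other flats. Hence it preserves the conditional law of $F$.

In the coordinates $(w,y)$ on $E_1$, the group $G_1$ is the full unitary group of $\ker U_1^*$. In these coordinates $F$ is a regular flat, and its matrix is $T-T_1$ by Pythagoras' theorem. By Lemma 6, $T$ determines the $G_1$-orbit of $F$. An invariant random element, conditioned on its orbit, is uniform on that orbit. This proves the first assertion.

If $E_1$ is $G$-invariant, then so is $F$, and the second assertion follows from Lemma 6 in the same way.

### Part (d)

Let $p=1$ and condition as in part (a). If all $h_i$ vanish, then $R=0$. Otherwise
$$R^2=C^*M(I;X)^{-1}C$$
is a real analytic function on the convex open set $\{X:M(I;X)>0\}$.

This function is not constant. To see this, relabel so that $h_1>0$, and write $C_i=h_iv_i$ with unit vectors $v_i$. Take $X_{12}=s\,v_1v_2^*$ with $-1<s<1$, and let all other blocks of $X$ vanish. Then
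$$R^2=\frac{h_1^2+h_2^2-2sh_1h_2}{1-s^2}+\sum_{i>2}h_i^2,$$
which depends on $s$.

A nonconstant analytic function on a connected open set has nonzero gradient almost everywhere. Since $X$ has a density, so does $R^2$. Removing the conditioning, the law of $R^2$ is $\pi_0\delta_0+g(t)\,dt$, where $\pi_0=\prod_i\mathbb P(h_i=0)$.

Since $\alpha(\gamma)=a-1$, identity (7) with $\lambda=0$ now reads
$$t^{a-1}W(t)=\pi_0t^{a-1}+\Gamma(a)\,\mathcal I^ag(t),\qquad t>0.$$
Apply $\mathcal I^{j-a}$. Tonelli's theorem and the beta integral give
$$\frac1{\Gamma(a)}\mathcal I^{j-a}[u^{a-1}W(u)](t)=\pi_0\frac{t^{j-1}}{(j-1)!}+\mathcal I^jg(t).$$
Differentiating the right side $j-1$ times gives $\pi_0+\int_0^tg=\mathbb P(R^2\le t)$. This completes the proof of Theorem 4. ∎

## 4. Proof of Theorem 1

Take $\mathbb F=\mathbb R$ and $p=1$. Since $n\ge2$, the groups $SO_n$ and $O_n$ have the same orbits on flats, and hence the same invariant laws. Parts (a), (b) and the first assertion of (c) are then contained in Theorem 4.

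By polar coordinates, the image of $\mu_\gamma$ under $F\mapsto\|F\|^2$ is
$$\tfrac12\omega_{n-\gamma}\,t^{(n-\gamma)/2-1}\,dt.$$
A finite rotation invariant measure on $A(n,\gamma)$ is determined by its image under this map. This gives the density in (c).

For (d), fix $E$ with $\|E\|=h>0$. We repeat the argument inside $E$, using the orthogonal transformations of $E$ about its point nearest to $o$. The image of $\mu_\gamma^E$ under $F\mapsto\|F\|^2$ is
$$\tfrac12\omega_\ell\,(t-h^2)_+^{\ell/2-1}\,dt.$$
By (b) and (c) with $E_1\equiv E$, the flat $E\cap E_2\cap\dots\cap E_m$ therefore has the $\mu_\gamma^E$-density $F\mapsto Q(h,\|F\|)$.

Flats $E$ through $o$ form a $\mu_{d_1}$-null set. Integrate over $E$ and use the flag identity [11, Thm. 7.1.2], which states that for measurable $\psi\ge0$,
$$\int_{A(n,d_1)}\int_{A(E,\gamma)}\psi\;\mu_\gamma^E(dF)\,\mu_{d_1}(dE)=\int_{A(n,\gamma)}\int_{A(F,d_1)}\psi\;\mu_{d_1}^F(dE)\,\mu_\gamma(dF).$$
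This proves (4). ∎

## 5. Proofs of the corollaries

### Corollary 2

We use the beta integral
$$\int_s^1(y-s)^{a-1}(1-y)^{b-1}\,dy=B(a,b)(1-s)^{a+b-1},\qquad 0<s<1.\tag{10}$$

**(i)** We have $b>0$ because $d_i\ge\gamma+1$. If $Y$ has the law $\mathrm{Beta}(a,b)$, then (10) gives
$$\mathbb E(1-s/Y)_+^{a-1}=(1-s)_+^{a+b-1},\qquad s>0.$$
For $s=h^2/t$ the right side is $W(t)$. By (2) and (9), $R^2$ and $h^2/Y$ have the same law.

**(ii)** Let $f$ be the function (5). It is integrable, since its hypergeometric factor is bounded on $[0,1]$. Note that $a+b-1=(d_1-1)/2$. By (2) and (9), it suffices to prove
$$\int_s^1(1-s/y)^{a-1}f(y)\,dy=(1-s)^{a+b-1}(1-\varrho s)^c,\qquad 0<s<1.\tag{11}$$

For $0\le\varrho<1/2$ the hypergeometric series converges uniformly in $y$. Integrate it term by term, using (10) and $B(a,b+l)=B(a,b)\,(b)_l/(a+b)_l$. The left side of (11) becomes
$$(1-s)^{a+b-1}(1-\varrho)^c\sum_{l\ge0}\frac{(-c)_l}{l!}\Big(-\frac{\varrho(1-s)}{1-\varrho}\Big)^l.$$
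By the binomial series, this is the right side of (11).

For $\varrho\in\mathbb C\setminus[1,\infty)$, the argument of ${}_2F_1$ in (5) avoids the cut $[1,\infty)$ for all $y\in[0,1]$. Both sides of (11) are therefore analytic in $\varrho$ on this domain. So (11) holds for all $0\le\varrho<1$.

**(iii)** Here $h_i$ has the density $k_ih^{k_i-1}$ on $[0,1]$. Substitute $v=h^2/t$ in the definition of $W_i$.

**(iv)** Put $q=d_2$, so that $\ell=n-q$. Part (i) applies with $b=\ell/2$ and gives
$$g_h(t)=\frac{h^{2a}\,t^{-a-b}\,(t-h^2)_+^{b-1}}{B(a,b)},\qquad B(a,b)=\frac{2\omega_{d_1+1}}{\omega_{\gamma+1}\omega_\ell}.$$
This yields the stated $Q$.

Under $\mu_{d_1}^F$, the normal space of $E$ is a uniform $(q-\gamma)$-dimensional subspace of the normal space of $F$. Hence $z=\|E\|/\|F\|$ has the density
$$\frac{\omega_{q-\gamma}\omega_{n-q}}{\omega_{n-\gamma}}\,z^{q-\gamma-1}(1-z^2)^{\frac{n-q}2-1},\qquad 0<z<1.$$
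Inserting this into (4) gives (1). ∎

### Corollary 3

By conditioning, we may assume in both parts that the $h_i$ are deterministic.

**(i)** Put $c=(\gamma-1)/2$. By (2), as $s\downarrow0$,
$$\mathbb E(1-sR^2)_+^c=1-\frac{\sigma^2}2s+\frac{\sigma^4-2\sum_i(d_i-1)h_i^4}8\,s^2+O(s^3).$$

For $c>0$, the function $(1-(1-x)_+^c)/x$ is nonnegative and bounded on $(0,\infty)$, with limit $c$ at $0$. Fatou's lemma gives $\mathbb ER^2<\infty$. Dominated convergence then gives $c\,\mathbb ER^2=\sigma^2/2$.

For $c>1$, the function $((1-x)_+^c-1+cx)/x^2$ is nonnegative and bounded, with limit $c(c-1)/2$ at $0$. The same argument gives $\mathbb ER^4$.

**(ii)** Let $D\ge2$. If $\sigma=0$, then $R=0$ and there is nothing to prove. Otherwise rescale so that $\sigma=1$, which forces $h_i^2\le1/(D-1)$ for all $i$.

Consider any sequence of such configurations with $D\to\infty$. Then $0\le W\le1$, and $W(t)\to e^{-1/(2t)}$ for each $t>0$. By (2), (9) and dominated convergence,
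$$\mathbb Ee^{-zR^2}\longrightarrow\frac1{\Gamma(a)}\int_0^\infty u^{a-1}e^{-u}e^{-z/(2u)}\,du=\mathbb Ee^{-z/\chi^2_{\gamma+1}}.$$
Thus $R^2$ converges in law to $1/\chi^2_{\gamma+1}$. The limit has a continuous distribution function, so the distribution functions converge uniformly [8]. Since the sequence was arbitrary, the supremum $\varepsilon_\gamma(D)$ over all admissible configurations tends to $0$. ∎

### Corollary 5

In the ball model, $P=\mathbb P(R^2<1)$.

In both cases of (i) we have $\alpha(\gamma)=0$. So (7) with $\lambda=0$ and $S=1$ gives
$$P=\prod_i\mathbb E(1-\tanh^2\rho_i)^{\alpha(d_i)},$$
which is the claim. Part (ii) is Corollary 3(ii) at $t=1$.

For (iii), condition on the $h_i$. By Corollary 3(i),
$$\mathbb ER^2=\frac{\sigma^2}{\gamma-1},\qquad \operatorname{Var}(R^2)\le\frac{2}{\gamma-3}\,(\mathbb ER^2)^2.$$
Chebyshev's inequality gives both limits, uniformly in the admissible $h_i$. ∎

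## References

1. A. Baci, G. Bonnet, C. Thäle, *Weak convergence of the intersection point process of Poisson hyperplanes*, arXiv:2007.06398.
2. C. Bortolotto, V. Souza, *Intersections of random chords of a circle*, arXiv:2504.12866.
3. M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
4. H. Carnal, *Die konvexe Hülle von n rotationssymmetrisch verteilten Punkten*, Z. Wahrsch. Verw. Gebiete 15 (1970).
5. E. Dare, M. Kiderlen, C. Thäle, *A Blaschke–Petkantschin formula for linear and affine subspaces with application to intersection probabilities*, arXiv:2404.14253.
6. P. J. Forrester, *Log-Gases and Random Matrices*, Princeton University Press, 2010.
7. R. Howard, *The kinematic formula in Riemannian homogeneous spaces*, Mem. Amer. Math. Soc. 106 (1993), no. 509.
8. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
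9. R. E. Miles, *Isotropic random simplices*, Adv. Appl. Probab. 3 (1971).
10. R. J. Muirhead, *Aspects of Multivariate Statistical Theory*, Wiley, 1982.
11. R. Schneider, W. Weil, *Stochastic and Integral Geometry*, Springer, 2008.
12. E. Sönmez, P. Spanos, C. Thäle, *Intersection probabilities for flats in hyperbolic space*, arXiv:2407.10708.
13. R. E. Williamson, *Multiply monotone functions and their Laplace transforms*, Duke Math. J. 23 (1956).
14. F. Zhao, X. Tong, S.-L. Huang, *On the expected number of facets for the convex hull of samples from spherically symmetric distributions*, arXiv:2402.09436.
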